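# A generating function for the trace of the Iwahori–Hecke algebra of a Kac–Moody root datum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opdam showed that the values of the canonical trace of an affine Hecke algebra on Bernstein's basis $\theta_x$ are generated by a product over the positive roots. We solve the same problem for an arbitrary Kac–Moody root datum with arbitrary root labels, a setting which includes double affine Hecke algebras. When the Weyl group is infinite, the canonical trace has two distinct successors. The first extends the evaluation at the identity. Its generating function is a sum of Weyl–Kac type with nonnegative coefficients, and it converges on Opdam's domain. The second is a genuine trace, and its generating function is Opdam's product divided by two Macdonald correction factors. The two coincide exactly when the Weyl group is finite.

**Contents**

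1. Notations and main results
2. The intertwining elements
3. Eisenstein series and the proofs of the main results

## 1. Notations and main results

Let $\tau$ be the evaluation at the identity on an affine Hecke algebra. Opdam [19, Theorem 1.14] proved that

$$\sum_{x\in X}\tau(\theta_x)\,t(-x)=\bigl(q(w_0)c(t)c(t^{-1})\bigr)^{-1},\tag{1.1}$$

where the right side is expanded in powers of the simple roots. This formula underlies the spectral decomposition in [20], and its coefficients have since been studied in enumerative combinatorics (see [15]). In all of this work the Weyl group $W_0$ is finite, and the proof of (1.1) relies on its longest element. Our aim is to remove this hypothesis.

Macdonald's formula for the spherical function survives in Kac–Moody type up to a $W_0$-invariant correction factor [2], [3]. One would therefore hope that the evaluation at the identity remains a trace and that (1.1) survives in the same way. We show that both hopes fail for every infinite $W_0$ (Theorem 1.5), and we prove two theorems which take their place (Theorems 1.3 and 1.4).

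Several ingredients are borrowed.

- The Eisenstein series and the reduction to dominant weights are from [19].
- The elements $r_w$ below form the Yang–Baxter basis, whose orthogonality for finite groups is studied in [13], [18] and [4].
- Lemma 2.2 is a quantitative form of Cherednik's lemma on Hecke symmetrizers, and Proposition 3.8 is a version of the accompanying identity; see [6], [3], [21], [2].
- Lemma 3.2 is close to the residue conditions of [10].
- The use of inversion sets to avoid imaginary exponents follows [17].

Traces given by constant term integrals also occur for quantized $K$-theoretic Coulomb branches [8]. Bar operations and $R$-polynomials for the algebras considered here are constructed in [7], [11], [16]. I know of no earlier form of (1.1) for general $W_0$.

### 1.1. The root datum

Let $X$ and $Y$ be lattices with a perfect pairing. Let $\alpha_i\in X$ and $\alpha_i^\vee\in Y$ be two finite, linearly independent families such that $((\alpha_j,\alpha_i^\vee))$ is a generalized Cartan matrix, not necessarily symmetrizable.

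We write $W_0$ for the Weyl group, $s_i$ for its simple reflections, and $R_0=R_{0,+}\cup R_{0,-}$ for the set of real roots. Put $Q=\sum\mathbf Z\alpha_i$ and $Q_\pm=\pm\sum\mathbf Z_{\ge0}\alpha_i$, and let $X^+$ be the set of dominant elements of $X$. Fix an additive map $\operatorname{ht}:X\to\mathbf Q$ with $\operatorname{ht}(\alpha_i)=1$. We call $\kappa$ *antidominant* if $\kappa\in Q_+\cap(-X^+)$.

For a reduced word $w=s_{i_1}\cdots s_{i_l}$ put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. These roots form the set $N(w)=R_{0,+}\cap wR_{0,-}$. We use three standard facts [12, Chapters 3–5].

- **(W1)** If $\kappa$ is antidominant, then $w^{-1}\kappa\in\kappa+Q_+$. In particular, a nonzero antidominant $\kappa$ is not a sum of elements of $N(w)$.
- **(W2)** A nonzero antidominant $\kappa$ exists if and only if $W_0$ is infinite.
- **(W3)** We have $l(s_\beta)<2\operatorname{ht}(\beta)$ for $\beta\in R_{0,+}$. This follows by induction, since a simple reflection lowers the height of any nonsimple $\beta$.

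### 1.2. Root labels and formal series

Choose labels $v_i,v_i'$ with $v_i=v_i'$ unless $\alpha_i^\vee\in2Y$, and with $v_i=v_j$ if $s_is_j$ has order 3. We allow two cases. Either the labels are indeterminates and $\Lambda=\mathbf Z[v_i^{\pm1},v_i'^{\pm1}]$, or they are real numbers $>1$ and $\Lambda=\mathbf R$. In the notation of [19], $v_i^2=q(s_i)$ and $v_i'^2=q_{\alpha_i^\vee}$.

Extend the labels $W_0$-invariantly to $R_0$, and put
$$z_\alpha=v_\alpha-v_\alpha^{-1},\qquad z'_\alpha=v'_\alpha-v_\alpha'^{-1}.$$
Let $\Lambda_+\subset\Lambda$ be the set of polynomials in the $z_i,z_i'$ with nonnegative integer coefficients.

Let $\Lambda[X]$ be the group algebra, with basis $e^x$, and let $\mathcal F$ be its field of fractions. For $\alpha\in R_0$ define

$$a_\alpha=\frac{z'_\alpha e^\alpha+z_\alpha e^{2\alpha}}{1-e^{2\alpha}},\qquad\text{so that}\qquad a_\alpha+a_{-\alpha}=-z_\alpha .$$

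For a $\Lambda$-algebra $B$, let $B[[Q_+]]$ be the ring of formal series $\sum_{\kappa\in Q_+}b_\kappa e^\kappa$, in which the $e^\kappa$ commute with $B$. Let $B((Q_+))$ be the ring of series supported on finitely many translates of $Q_+$ in $X$. The ring $\Lambda((Q_+))$ is a domain. We write $\operatorname{ct}$ for the coefficient of $e^0$.

Rational functions are always expanded in $\Lambda((Q_+))$. For $\alpha>0$ this gives $a_\alpha=\sum_{m\ge1}z_{\alpha,m}e^{m\alpha}$, where $z_{\alpha,m}=z'_\alpha$ for odd $m$ and $z_{\alpha,m}=z_\alpha$ for even $m$.

The group $W_0$ acts on formal sums term by term. The monoid $Q_i=Q_+\cap s_iQ_+$ contains $R_{0,+}\setminus\{\alpha_i\}$, and $s_i$ is a ring automorphism of $B((Q_i))$. If both $F$ and $s_iF$ lie in $B[[Q_+]]$, then $F\in B[[Q_i]]$.

Let $\mathcal A_i$ be the localization of $\Lambda[X]$ at the elements $1-e^{2\beta}$ with $\beta\in R_{0,+}\setminus\{\alpha_i\}$. On $\mathcal A_i\subset\Lambda((Q_i))$, the termwise action of $s_i$ agrees with its action on rational functions. This fails for $a_{\alpha_i}$, whose rational reflection we always write as $a_{-\alpha_i}$.

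### 1.3. The Hecke algebra

Let $\mathcal H_0$ be the Hecke algebra of $W_0$, with basis $H_w$ and relations $H_i^2=1+z_iH_i$, where $H_i=H_{s_i}$. It has the following structures:

- a trace $\tau_0$ with $\tau_0(H_yH_w)=\delta_{y,w^{-1}}$;
- an automorphism $\sigma$ sending $H_i$ to $G_i:=-H_i^{-1}=z_i-H_i$;
- characters $\chi^\pm$ with $\chi^+(H_i)=v_i$ and $\chi^-(H_i)=-v_i^{-1}$, which satisfy $\chi^\pm\circ\sigma=\chi^\mp$.

The Bernstein–Lusztig algebra $\mathcal H$ has basis $\theta_xH_w$ with $x\in X$ and $w\in W_0$ [9], [1]. It contains $\mathcal H_0$, and it contains a copy $g\mapsto g(\theta)$ of $\Lambda[X]$ in which $e^x$ becomes $\theta_x$. The cross relation is

$$H_i\,g(\theta)=(s_ig)(\theta)\,H_i-\bigl(a_{\alpha_i}(g-s_ig)\bigr)(\theta).\tag{1.2}$$

For finite $W_0$ this is the algebra of [19], with $T_{s_i}=v_iH_i$. In affine type, the span of the $\theta_xH_w$ with $x\in Q$ is a form of Cherednik's double affine Hecke algebra.

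### 1.4. The evaluation at the identity

Put $\mathcal H^+=\sum_{\lambda\in X^+}\mathcal H_0\theta_\lambda\mathcal H_0$. For suitable labels this is the Iwahori–Hecke algebra of a Kac–Moody group over a local field [1], [3]. The summand indexed by $\lambda$ consists of functions on the double coset $K\lambda K$, where $K$ is the group of integral points. The algebra $\mathcal H$ is obtained from $\mathcal H^+$ by inverting the $\theta_\lambda$, and the two agree when $W_0$ is finite. These facts only serve to motivate the next definition.

**Definition 1.1.** Let $\phi:\mathcal H\to\Lambda$ be linear. We say that $\phi$ *extends the evaluation at the identity* if

$$\phi|_{\mathcal H_0}=\tau_0,\qquad \phi(\mathcal H_0\theta_\lambda\mathcal H_0)=0\quad\text{for }0\ne\lambda\in X^+.\tag{1.3}$$

We call $\phi$:

- *$\mathcal H_0$-central* if $\phi(h_0h)=\phi(hh_0)$ for all $h_0\in\mathcal H_0$ and $h\in\mathcal H$;
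- *bounded* if $\phi(\theta_x\mathcal H_0)=0$ whenever $\operatorname{ht}(x)$ is sufficiently large;
- *supported on $Q_-$* if $\phi(\theta_x\mathcal H_0)=0$ for $x\notin Q_-$.

For finite $W_0$, the canonical trace has all these properties [19, Lemma 3.1].

The formal sums $\mathbf 1^\pm=\sum_w\chi^\pm(H_w)H_w$ are the symmetrizer and the antisymmetrizer. The first is the characteristic function of $K$. We put $\phi(h\mathbf 1^\pm)=\sum_w\chi^\pm(H_w)\phi(hH_w)$. This sum is finite for every functional to which we apply it.

### 1.5. The $c$-functions

For $\alpha\in R_{0,+}$ put $c_\alpha^+=1-v_\alpha a_\alpha$ and $c_\alpha^-=1+v_\alpha^{-1}a_\alpha$. Then

$$c^\pm_\alpha=\frac{\bigl(1-(v_\alpha v'_\alpha)^{\pm1}e^\alpha\bigr)\bigl(1+(v_\alpha/v'_\alpha)^{\pm1}e^\alpha\bigr)}{1-e^{2\alpha}},\qquad D_\alpha:=c_\alpha^+c_\alpha^-=1+a_\alpha a_{-\alpha}.$$

Define
$$D_w=\prod_{\beta\in N(w)}D_\beta,\qquad \mu=\prod_{\alpha\in R_{0,+}}D_\alpha^{-1}.$$
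When $W_0$ is finite, $\mu$ is the right side of (1.1).

There is a unique $W_0$-invariant series $\mathfrak m^\pm\in\Lambda[[Q_+]]$ with constant term 1 such that the inverse of
$$c^\pm:=\mathfrak m^\pm\prod_{\alpha\in R_{0,+}}c^\pm_\alpha$$
has no nonzero antidominant exponent (Proposition 3.8). If all labels equal $q^{1/2}$, then $\mathfrak m^\pm=\mathfrak m(q^{\pm1})$, where $\mathfrak m$ is Macdonald's correction factor. Indeed, $\mathfrak m$ has the defining property by [17, §3].

**Definition 1.2.** For a reduced word $w=s_{i_1}\cdots s_{i_l}$, define
$$r_w=(H_{i_1}+a_{\beta_1})\cdots(H_{i_l}+a_{\beta_l})\in\mathcal F\otimes\mathcal H_0 .$$
Let $r_w^*$ be the product of the same factors in the reverse order. Put $\rho_w=\tau_0(r_w)=\tau_0(r_w^*)$, and let $\rho_w^-$ be the rational function obtained from $\rho_w$ by $e^x\mapsto e^{-x}$.

These elements do not depend on the reduced word (Lemma 2.1).

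For real labels, let $\delta^{1/2}$ be the character of $Q$ with $\delta^{1/2}(\alpha_i)=v_iv_i'$. Let $T=\operatorname{Hom}(X,\mathbf C^\times)$, view $e^x$ as the function $t\mapsto t(x)$, and put
$$\Omega=\{t\in T:\ |t(\alpha_i)|<(v_iv_i')^{-1}\text{ for all }i\}.$$

### 1.6. The main results

**Theorem 1.3.** *There is a unique bounded $\mathcal H_0$-central functional $\tau$ on $\mathcal H$ which extends the evaluation at the identity. It is supported on $Q_-$ and has the following properties.*

*(a) Its generating function is*

$$\sum_{x\in X}\tau(\theta_x)e^{-x}=\sum_{w\in W_0}(-1)^{l(w)}\,\frac{\rho_w\,\rho_w^-}{D_w}.\tag{1.4}$$

*Only elements with $l(w)\le2\operatorname{ht}(\kappa)$ contribute to the coefficient of $e^\kappa$. More generally, for $h\in\mathcal H_0$,*
$$\sum_{x\in X}\tau(\theta_xh)e^{-x}=\sum_{w\in W_0}\frac{\rho_w}{D_w}\,\tau_0\bigl(\sigma(r_w^*)h\bigr).$$

*(b) For all $x$ and $w$ we have $(-1)^{l(w)}\tau(\theta_xH_w)\in\Lambda_+$.*

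*(c) For real labels, $|\tau(\theta_xH_w)|\le\delta^{1/2}(-x)$ for $x\in Q_-$. Hence the series $\sum\tau(\theta_x)t(-x)$ converges absolutely on $\Omega$. It converges absolutely at no point outside the closure of $\Omega$.*

**Theorem 1.4.** *(a) The map $\phi\mapsto\mu^{-1}\sum_x\phi(\theta_x)e^{-x}$ is a bijection from the traces on $\mathcal H$ supported on $Q_-$ onto $\Lambda[[Q_+]]^{W_0}$.*

*(b) Exactly one of these traces, denoted $\operatorname{tr}$, satisfies $\operatorname{tr}(h\mathbf 1^+)=\tau(h\mathbf 1^+)$ for all $h\in\mathcal H$. It is also the only one which satisfies the same condition for $\mathbf 1^-$. Its generating function is*

$$\sum_{x\in X}\operatorname{tr}(\theta_x)e^{-x}=\frac1{c^+c^-}=\frac{\mu}{\mathfrak m^+\mathfrak m^-}.\tag{1.5}$$

*For real labels this series converges absolutely on $\Omega$.*

**Theorem 1.5.** *The following are equivalent:*

1. *$W_0$ is finite;*
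2. *$\tau$ is a trace on $\mathcal H$;*
3. *the series (1.4) is the product of $\mu$ and a $W_0$-invariant series.*

*In this case $\tau=\operatorname{tr}$, and both (1.4) and (1.5) equal $\mu$.*

Each of Theorems 1.3 and 1.4 therefore extends (1.1), and the proofs do not use (1.1). In affine type with equal labels, $\mathfrak m$ is given by Cherednik's constant term identity ([5], in the form [17, §4]). Inserting that formula in (1.5) gives, for example, the following.

**Corollary 1.6.** *Suppose the root datum is of type $A_n^{(1)}$, $D_n^{(1)}$ or $E_n^{(1)}$, with all labels equal to $q^{1/2}$. Let $\eta$ be the minimal imaginary root, let $p=e^\eta$, and let $m_1,\dots,m_n$ be the exponents of the finite root system. Then $\sum_x\operatorname{tr}(\theta_x)e^{-x}$ equals*

$$\prod_{\alpha\in R_{0,+}}\frac{(1-e^\alpha)^2}{(1-qe^\alpha)(1-q^{-1}e^\alpha)}\ \prod_{k\ge1}\prod_{j=1}^n\frac{(1-p^k)^2(1-q^{m_j+1}p^k)(1-q^{-m_j-1}p^k)}{(1-qp^k)(1-q^{-1}p^k)(1-q^{m_j}p^k)(1-q^{-m_j}p^k)}.$$

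**Example 1.7.** Take type $A_1^{(1)}$ with equal labels, so that $\eta=\alpha_1+\alpha_2$. Then $\tau(\theta_{-\eta})=0$, while $\operatorname{tr}(\theta_{-\eta})=-2z^2$.

Only $w=s_1s_2s_1$ contributes to the coefficient of $e^{\eta+\alpha_1}$ in (1.4), and it gives $\tau(\theta_{-\eta-\alpha_1})=z^2+z^4$. By contrast, an invariant multiple of $\mu$ with constant term 1 and no term $e^\eta$ has coefficient $z^2+2z^4$ there.

## 2. The intertwining elements

### 2.1. Definition and orthogonality

Let $\mathcal H_{\mathcal F}$ be the twisted group algebra of $W_0$ over $\mathcal F$. Its elements are the finite sums $\sum g_w(\theta)[w]$ with $g_w\in\mathcal F$, and $[w]g(\theta)=(wg)(\theta)[w]$. The assignment

$$H_i\mapsto-a_{\alpha_i}(\theta)+(v_i+a_{\alpha_i})(\theta)\,[s_i]$$

defines a homomorphism $\mathcal H\to\mathcal H_{\mathcal F}$. Each defining relation takes place in a root datum of finite type and rank at most two, where this is known [14, §5]; see also [10]. By triangularity, the images of the $H_w$ form a left $\mathcal F$-basis. We may thus regard $\mathcal H$ as a subalgebra of $\mathcal H_{\mathcal F}$.

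Put $R_{s_i}=H_i+a_{\alpha_i}(\theta)$. For a reduced word put

$$R_w=R_{s_{i_1}}\cdots R_{s_{i_l}}=\prod_{\beta\in N(w)}(v_\beta+a_\beta)(\theta)\,[w].$$

Since $(v_\beta+a_\beta)(v_\beta+a_{-\beta})=D_\beta$, we have $R_wR_{w^{-1}}=D_w(\theta)$.

Let $E:\mathcal H_{\mathcal F}\to\mathcal F$ take the coefficient of $[e]$. Then $E(g(\theta)h)=E(hg(\theta))=gE(h)$, and

$$E(R_wR_{u^{-1}})=\delta_{w,u}D_w.\tag{2.1}$$

**Lemma 2.1.** *Write $r_w=\sum_y r_{w,y}H_y$ and $r_w^*=\sum_y r^*_{w,y}H_y$. Then*
$$R_w=\sum_yr_{w,y}(\theta)H_y,\qquad R_{w^{-1}}=\sum_yH_y\,r^*_{w,y}(\theta).$$

*Proof.* Suppose $l(ws_i)>l(w)$. Then
$$R_{ws_i}=R_wH_i+a_{w\alpha_i}(\theta)R_w,\qquad R_{(ws_i)^{-1}}=H_iR_{w^{-1}}+R_{w^{-1}}a_{w\alpha_i}(\theta).$$
These are the recursions which define $r_w$ and $r_w^*$. □

### 2.2. An estimate

**Lemma 2.2.** *If $e^\kappa H_y$ occurs in $r_w\in\mathcal H_0[[Q_+]]$, then $2\operatorname{ht}(\kappa)\ge l(w)-l(y)$.*

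*Proof.* Put $w_j=s_{i_1}\cdots s_{i_j}$. We show by descending induction on $j$ that every term $e^\kappa H_y$ of $\prod_{k>j}(H_{i_k}+a_{\beta_k})$ satisfies
$$l(w_jy)+2\operatorname{ht}(\kappa)\ge l(w).$$
This is clear for $j=l$, and the case $j=0$ is the lemma.

Note that $w_{j-1}=s_{\beta_j}w_j$. Multiplying $e^\kappa H_y$ on the left by $H_{i_j}+a_{\beta_j}$ produces terms of three kinds.

1. The term $e^\kappa H_{s_{i_j}y}$. Here $w_{j-1}s_{i_j}y=w_jy$.
2. A multiple of $e^\kappa H_y$, which occurs only if $y^{-1}\alpha_{i_j}<0$. Then $(w_jy)^{-1}\beta_j=-y^{-1}\alpha_{i_j}>0$, so $l(w_{j-1}y)>l(w_jy)$.
3. Multiples of $e^{\kappa+m\beta_j}H_y$ with $m\ge1$. By (W3), $l(w_{j-1}y)>l(w_jy)-2\operatorname{ht}(\beta_j)$.

In each case the inequality is preserved. □

**Corollary 2.3.** *The expansions of $\rho_w$ and $E(H_w)$ lie in $\Lambda[[Q_+]]$ and involve only exponents $\kappa$ with $2\operatorname{ht}(\kappa)\ge l(w)$.*

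*Proof.* For $\rho_w$, take $y=e$ in Lemma 2.2. For $w\ne e$ we have $E(R_w)=0$ and $r_{w,w}=1$, so
$$E(H_w)=-\sum_{l(y)<l(w)}r_{w,y}E(H_y).$$
The claim follows by induction on $l(w)$. □

### 2.3. An inversion formula

By Corollary 2.3, the sum
$$\Upsilon=\sum_{w\in W_0}E(H_w)H_{w^{-1}}$$
is an element of $\mathcal H_0[[Q_+]]$ with constant term 1. We apply $\tau_0$, $\sigma$ and $\chi^\pm$ to series coefficientwise. By construction, $\tau_0(\Upsilon h)=E(h)$ for $h\in\mathcal H_0$.

**Theorem 2.4.** *We have*
$$\Upsilon^{-1}=\sum_{u\in W_0}\frac{\rho_u}{D_u}\,r_u^*.$$
*In particular, $\Upsilon^{-1}$ has no nonzero antidominant exponent.*

*Proof.* The sum on the right converges by Corollary 2.3. Call it $\Theta$. Lemma 2.1 and (2.1) give

$$\tau_0(\Upsilon r_wr_u^*)=\sum_{y,y'}r_{w,y}\,r^*_{u,y'}\,E(H_yH_{y'})=E(R_wR_{u^{-1}})=\delta_{w,u}D_w.$$

Therefore
$$\tau_0(\Theta\Upsilon r_w)=\tau_0(\Upsilon r_w\Theta)=\rho_w=\tau_0(r_w).$$
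Every $H_y$ is a finite $\Lambda[[Q_+]]$-linear combination of the $r_w$. Hence $\tau_0((\Theta\Upsilon-1)H_y)=0$ for all $y$, and so $\Theta\Upsilon=1$.

The exponents in the summand indexed by $u$ are sums of elements of $N(u)$. The last assertion now follows from (W1). □

## 3. Eisenstein series and the proofs of the main results

For $P\in\mathcal H_0[[Q_+]]$, define a functional supported on $Q_-$ by

$$\phi_P(g(\theta)h)=\tau_0\bigl(\operatorname{ct}(gP)\,h\bigr)\qquad(g\in\Lambda[X],\ h\in\mathcal H_0).$$

Thus $\sum_x\phi_P(\theta_xh)e^{-x}=\tau_0(Ph)$. Whenever an index $i$ is fixed, we abbreviate $a=a_{\alpha_i}$ and $D=D_{\alpha_i}$.

**Lemma 3.1.** *The functional $\phi_P$ is $\mathcal H_0$-central if and only if, for every $i$,*

$$(H_i+a)P=s_i\bigl(P(H_i+a)\bigr).\tag{3.1}$$

*Proof.* By (1.2) and the centrality of $\tau_0$, the difference $\phi_P(H_ig(\theta)h)-\phi_P(g(\theta)hH_i)$ equals $\tau_0(Ch)$, where
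$$C=\operatorname{ct}\bigl((s_ig)\,P(H_i+a)\bigr)-\operatorname{ct}\bigl(g\,(H_i+a)P\bigr).$$
Now use the identity $\operatorname{ct}((s_ig)F)=\operatorname{ct}(g\,s_iF)$ and the nondegeneracy of $\tau_0$. □

### 3.1. The traces supported on $Q_-$

**Lemma 3.2.** *Write $h\in\mathcal H$ as $\sum_wg_w(\theta)R_w$ with $g_w\in\mathcal F$. Then $g_{s_i}\in\mathcal A_i$.*

*Proof.* Every element of $\mathcal A_i$ can be written with an $s_i$-invariant denominator. By (1.2), it follows that $\mathcal B=\mathcal A_i(\theta)+\mathcal A_i(\theta)H_i$ is a ring.

Let $M$ be the sum of the spaces $\mathcal B[w]$ over all $w$ with $w^{-1}\alpha_i>0$. It contains 1 and is stable under right multiplication by the $\theta_x$. For such $w$ and any $j$,

$$[w]H_j=-a_{w\alpha_j}(\theta)[w]+(v_j+a_{w\alpha_j})(\theta)[ws_j].$$

If $w\alpha_j=\alpha_i$, this equals $H_i[w]$. Otherwise $w\alpha_j\ne\pm\alpha_i$, so both coefficients lie in $\mathcal A_i$, and $(ws_j)^{-1}\alpha_i>0$. Hence $MH_j\subset M$, and therefore $\mathcal H\subset M$.

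Only the summand with $w=e$ involves $[s_i]$. In that summand the coefficient of $R_{s_i}$ is the coefficient of $H_i$, which lies in $\mathcal A_i$. □

For $f\in\Lambda[[Q_+]]$ put $\operatorname{tr}_f=\phi_{f\Upsilon}$. Explicitly, $\operatorname{tr}_f(h)=\operatorname{ct}(fE(h))$ for $h\in\mathcal H$. The generating function of $\operatorname{tr}_f$ is $f$.

**Proposition 3.3.** *The traces supported on $Q_-$ are exactly the functionals $\operatorname{tr}_f$ for which $f/\mu$ is $W_0$-invariant.*

*Proof.* Let $\phi$ be a trace supported on $Q_-$. Its Eisenstein series
$$\mathcal E(h)=\sum_x\phi(\theta_xh)e^{-x}\in\Lambda((Q_+))$$
satisfies $\mathcal E(\theta_yh)=e^y\mathcal E(h)=\mathcal E(h\theta_y)$. Extend $\mathcal E$ to a left $\mathcal F$-linear map on $\mathcal H_{\mathcal F}$, with values in the field of fractions of $\Lambda((Q_+))$.

The relation $[w]\theta_y=\theta_{wy}[w]$ gives $(e^{wy}-e^y)\mathcal E([w])=0$ for all $y$. So $\mathcal E([w])=0$ for $w\neq e$, and $\mathcal E=fE$ with $f=\mathcal E(1)$. Taking constant terms gives $\phi=\operatorname{tr}_f$.

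It remains to decide when $\operatorname{tr}_f$ is a trace. It always vanishes on commutators with the $\theta_x$. Let $g$ be the coefficient of $R_{s_i}$ in $h$. Then
$$E(H_ih-hH_i)=E(R_{s_i}h-hR_{s_i})=(s_ig-g)D,$$
and hence
$$\operatorname{tr}_f(H_ih-hH_i)=\operatorname{ct}\bigl((s_ig-g)\,Df\bigr).$$

If $Df$ is $s_i$-invariant, then $Df$ and $g$ both lie in $\Lambda((Q_i))$, the latter by Lemma 3.2. The constant term then vanishes. Conversely, if it vanishes for all $h=\theta_xH_i$, then $Df$ is $s_i$-invariant.

Finally, $D\mu$ is an $s_i$-invariant unit of $\Lambda[[Q_i]]$. Thus $Df$ is $s_i$-invariant if and only if $f/\mu$ is. □

This proves Theorem 1.4(a). By Lemma 3.1, it also shows that $\mu\Upsilon$ satisfies (3.1).

### 3.2. Construction of $\tau$

Put

$$\Pi=\sigma(\Upsilon)^{-1}=\sum_{w\in W_0}\frac{\rho_w}{D_w}\,\sigma(r_w^*),\tag{3.2}$$

where the second equality is Theorem 2.4.

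**Proposition 3.4.** *The series $\Pi$ satisfies (3.1).*

*Proof.* Let $U=(H_i+a)\mu\Upsilon$ and $U'=\mu\Upsilon(H_i+a)$. We know that $U=s_iU'$, so both series lie in $\mathcal H_0[[Q_i]]$. They are units of that ring, because their constant term is $H_i$.

We have $\sigma(H_i+a)=-(H_i+a_{-\alpha_i})$ and $(H_i+a)(H_i+a_{-\alpha_i})=D$. Hence $\sigma(H_i+a)=-D(H_i+a)^{-1}$. Applying $\sigma$ to $U$ and $U'$ and inverting gives

$$\Pi(H_i+a)=-D\mu\,\sigma(U)^{-1},\qquad (H_i+a)\Pi=-D\mu\,\sigma(U')^{-1}.$$

The automorphism $s_i$ of $\mathcal H_0[[Q_i]]$ exchanges the two right sides. □

**Lemma 3.5.** *If $n=-(x,\alpha_i^\vee)>0$, then*

$$\theta_x=G_i\theta_{s_ix}G_i+\sum_{m=1}^{n-1}z_{\alpha_i,m}\,G_i\theta_{x+m\alpha_i}.\tag{3.3}$$

*Proof.* Either $n$ is even or $z_i=z_i'$. In both cases
$$a(e^x-e^{s_ix})=z_ie^{s_ix}+\sum_{m=1}^{n-1}z_{\alpha_i,m}e^{x+m\alpha_i}.$$
Insert this in (1.2) and multiply on the left by $H_i^{-1}$. □

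*Proof of existence, uniqueness and part (a) in Theorem 1.3.* Put $\tau=\phi_\Pi$. This functional is supported on $Q_-$, and it is $\mathcal H_0$-central by Proposition 3.4. The series $\Pi$ has constant term 1 and, by Theorem 2.4, no other antidominant exponent. Hence $\tau$ satisfies (1.3).

The difference of two solutions vanishes on $\mathcal H_0\theta_x\mathcal H_0$ when $x$ is dominant or has large height. Every exponent on the right of (3.3) has height at least $\operatorname{ht}(x)+1$. By descending induction on the height, the difference is zero.

The second formula in (a) is (3.2). Since $\sigma(H_{i_j}+a_{\beta_j})=-(H_{i_j}+a_{-\beta_j})$, we have $\tau_0(\sigma(r_w^*))=(-1)^{l(w)}\rho_w^-$. This gives (1.4). The bound on $l(w)$ comes from Corollary 2.3. □

### 3.3. Positivity and convergence

Put $\pi_x=\operatorname{ct}(e^x\Pi)\in\mathcal H_0$, so that $\tau(h'\theta_xh'')=\tau_0(h'\pi_xh'')$ for $h',h''\in\mathcal H_0$. Then $\pi_0=1$, and $\pi_x=0$ if $x\notin Q_-$ or if $x$ is dominant and nonzero. By (3.3), the remaining values are determined by

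$$\pi_x=G_i\pi_{s_ix}G_i+\sum_{m=1}^{n-1}z_{\alpha_i,m}\,G_i\pi_{x+m\alpha_i}\qquad\bigl(n=-(x,\alpha_i^\vee)>0\bigr).\tag{3.4}$$

**Lemma 3.6.** *Theorem 1.3(b) holds. Moreover, let $\kappa\in Q_+$, and suppose that no nonzero antidominant element has height $\le\operatorname{ht}(\kappa)$. Then $\tau(\theta_{-\kappa})\ne0$.*

*Proof.* Put $K_w=(-1)^{l(w)}H_w$. Then
$$G_iK_w=\begin{cases}K_{s_iw}+z_iK_w&\text{if }l(s_iw)>l(w),\\ K_{s_iw}&\text{otherwise,}\end{cases}$$
and similarly for multiplication on the right. So multiplication by $G_i$ on either side preserves the cone $\mathcal C=\sum_w\Lambda_+K_w$. By (3.4), every $\pi_x$ lies in $\mathcal C$. The coefficient of $K_{w^{-1}}$ in $\pi_x$ is $(-1)^{l(w)}\tau(\theta_xH_w)$, which proves (b).

The same rules show that if $C\in\mathcal C$ and $\tau_0(C)\ne0$, then $\tau_0(G_iC)$ and $\tau_0(CG_i)$ are nonzero. Now let $\kappa\ne0$ be as in the statement, and choose $i$ with $(\kappa,\alpha_i^\vee)>0$. Then $\kappa-\alpha_i\in Q_+$, and $\pi_{\alpha_i-\kappa}$ occurs on the right of (3.4) for $x=-\kappa$. There is no cancellation in $\mathcal C$, so the second assertion follows by induction on the height. □

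**Lemma 3.7.** *Let the labels be real. Let $\psi$ be a representation of $\mathcal H_0$ on a Hilbert space with $\|\psi(G_i)\|\le v_i$ for all $i$. Then $\|\psi(\pi_x)\|\le\delta^{1/2}(-x)$ for $x\in Q_-$.*

*Proof.* Put $d=v_iv_i'$. By (3.4) and induction on $\operatorname{ht}(-x)$, it suffices to check that
$$v_i^2d^{-n}+v_i\sum_{m=1}^{n-1}z_{\alpha_i,m}d^{-m}=1.$$
This holds for $n=2$. It also holds for $n=1$, since an odd $n$ forces $v_i=v_i'$. The left side is unchanged when $n$ is replaced by $n+2$, because $v_iz_i+v_iz_i'd^{-1}+v_i^2d^{-2}=v_i^2$. □

*Proof of Theorem 1.3(c).* Let $\psi$ be the left regular representation, with the $H_w$ as an orthonormal basis. Each $G_i$ is self-adjoint with eigenvalues $v_i$ and $-v_i^{-1}$. The number $\tau(\theta_xH_w)=\tau_0(\pi_xH_w)$ is a matrix coefficient of $\psi(\pi_x)$ between unit vectors. Lemma 3.7 gives the bound, and hence convergence on $\Omega$.

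The recursion (3.4) computes $\pi_{-k\alpha_i}$ exactly as it does for the root datum with the single simple root $\alpha_i$. For that datum, (1.4) reads
$$1-\frac{a\,a_{-\alpha_i}}{D}=\frac1D .$$
So $1/D$ is a subseries of (1.4). It has a pole at $t(\alpha_i)=(v_iv_i')^{-1}$, which proves the last assertion. □

### 3.4. The product formula

**Proposition 3.8.** *The series $\mathfrak m^\pm$ of §1.5 exist and are unique, and $\chi^\pm(\Upsilon)=c^\pm$.*

*Proof.* Apply $\chi=\chi^\pm$ to (3.1) with $P=\mu\Upsilon$. This shows that $(\chi(H_i)+a)\,\mu\,\chi(\Upsilon)$ is $s_i$-invariant. Since
$$\chi(H_i)+a=\chi(H_i)\,D/c^\pm_{\alpha_i},$$
the series $\chi(\Upsilon)/c^\pm_{\alpha_i}$ is $s_i$-invariant. The product of the remaining $c_\alpha^\pm$ is an $s_i$-invariant unit of $\Lambda[[Q_i]]$. Hence $\chi(\Upsilon)/\prod_\alpha c^\pm_\alpha$ is $W_0$-invariant. By Theorem 2.4, $\chi(\Upsilon)^{-1}$ has no nonzero antidominant exponent. This proves existence and the formula.

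For uniqueness, note that the terms of lowest height in a nonzero invariant series have antidominant exponents. These terms survive multiplication by $\prod_\alpha(c^\pm_\alpha)^{-1}$. Apply this to the difference of the inverses of two solutions. □

*Proof of Theorem 1.4(b).* For $C\in\mathcal H_0$ we have $\sum_w\chi^\pm(H_w)\tau_0(CH_w)=\chi^\pm(C)$, and the sum is finite. Hence, for $h\in\mathcal H_0$,
$$\sum_x\phi_P(\theta_xh\mathbf 1^\pm)e^{-x}=\chi^\pm(P)\,\chi^\pm(h).$$

By Proposition 3.8, $\chi^\pm(f\Upsilon)=fc^\pm$ and $\chi^\pm(\Pi)=1/c^\mp$. So, for either choice of sign, $\operatorname{tr}_f$ and $\tau$ agree on $\mathcal H\mathbf 1^\pm$ if and only if $f=1/(c^+c^-)$. For this $f$ the series $f/\mu=1/(\mathfrak m^+\mathfrak m^-)$ is invariant, so $\operatorname{tr}_f$ is a trace.

For real labels, Lemma 3.7 applied to $\chi^\pm$ shows that both series $1/c^\mp$ converge absolutely on $\Omega$. □

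**Remark 3.9.** Applying $\chi^+$ to Theorem 2.4 gives
$$\frac1{c^+}=\sum_{w\in W_0}\rho_w\prod_{\beta\in N(w)}\frac{v_\beta}{c_\beta^+}.$$
For equal labels and $q=0$, the right side becomes the Weyl–Kac denominator $\sum_w(-1)^{l(w)}\prod_{\beta\in N(w)}e^\beta$.

### 3.5. Proof of Theorem 1.5

Suppose that $W_0$ is finite. By (W2), $X^+\cap Q_-=\{0\}$. The series $\mu\Upsilon$ has constant term 1, so the trace $\operatorname{tr}_\mu$ satisfies (1.3). By uniqueness, $\tau=\operatorname{tr}_\mu$. Also $\mathfrak m^\pm=1$, so $\operatorname{tr}=\operatorname{tr}_\mu$. This proves that (1) implies (2), together with the last assertion of the theorem.

Proposition 3.3 shows that (2) implies (3).

Now assume (3), and put $f=\tau_0(\Pi)$. Fix $i$, and put $F=\tau_0(\Pi H_i)$. Apply the maps $C\mapsto\tau_0(C)$ and $C\mapsto\tau_0(H_i^{-1}C)$ to (3.1) with $P=\Pi$. We find that the two series

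$$J:=F+af\qquad\text{and}\qquad f+a(F-z_if)=Df+aJ$$

are $s_i$-invariant. By (3), $Df$ is $s_i$-invariant, so $aJ$ is too.

Apply $s_i$ to the identity
$$(1-e^{2\alpha_i})\cdot aJ=(z_i'e^{\alpha_i}+z_ie^{2\alpha_i})J.$$
Since $J$ and $aJ$ are invariant, this gives $aJ=a_{-\alpha_i}J$. The ring $\Lambda((Q_+))$ is a domain, so $J=0$. Thus $F=-af$ for every $i$.

Suppose that $W_0$ is infinite. By (W2) we can choose a nonzero antidominant $\kappa$ of minimal height. Choose $i$ with $\kappa-\alpha_i\in Q_+$. The coefficient of $e^\kappa$ in $F$ is $\tau(\theta_{-\kappa}H_i)$, which is zero by (1.3). The coefficient of $e^\kappa$ in $af$ is
$$\sum_{m\ge1}z_{\alpha_i,m}\,\tau(\theta_{m\alpha_i-\kappa}).$$
By Lemma 3.6, all terms of this sum lie in $\Lambda_+$ and the term with $m=1$ is nonzero. This contradicts $F=-af$. Hence (3) implies (1). □

### 3.6. A disintegration formula

Let the labels be real. Let $T_c\subset T$ be the compact torus, and let $dt$ be the invariant probability measure on a coset $t_0T_c\subset\Omega$. For $h\in\mathcal H$, the expansion of the rational function $E(h)$ converges absolutely on $\Omega$. By Lemma 3.7, the series $\Pi(t)$ converges there in operator norm on $\ell^2(W_0)$. Constant terms can therefore be written as integrals.

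**Corollary 3.10.** *For $h\in\mathcal H$, $h_0\in\mathcal H_0$ and $x\in X$,*

$$\operatorname{tr}(h)=\int_{t_0T_c}\frac{E(h)(t)}{c^+(t)\,c^-(t)}\,dt,\qquad \tau(\theta_xh_0)=\int_{t_0T_c}t(x)\,\tau_0\bigl(\Pi(t)h_0\bigr)\,dt .$$

For finite $W_0$, the first formula is [19, Theorem 3.7].

One question is left open. For finite $W_0$ and dominant $\lambda,\lambda'$, the number $\tau(\theta_{\lambda'}\theta_\lambda^{-1})$ is, up to normalization, the Kazhdan–Lusztig $R$-polynomial of two translations. For infinite $W_0$, I expect (1.4) to generate the corresponding polynomials of [16] and [11]. I have not proved this, and none of the results above depends on it.
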